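\documentclass[11pt]{article}
\title{A short proof of the Nivasch--Omri bound for rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm, amsmath, amsfonts}

\newcommand{\eqv}[1]{\mathrel{\sim_{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
A problem of Grinblat concerns $n$ equivalence relations on a finite set. If
each relation has at least $\mathfrak v$ elements in nonsingleton classes, how
large must $\mathfrak v$ be to guarantee a rainbow matching, that is, $n$
disjoint pairs of equivalent elements, one from each relation?

Nivasch and Omri proved that $16n/5+5000$ is enough. We give a short,
self-contained proof that $16n/5+30$ is enough. It consists of one extremal
choice and one double count, and it needs neither probability nor case
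analysis. The same proof shows that $3n+5\sqrt n+7$ is enough.
\end{abstract}

\section{Introduction}

The subject of this note is an extremal problem that comes from Grinblat's work
on algebras of sets~\cite{g02,g15}. An \emph{algebra} on a set $Y$ is a
nonempty family of subsets of $Y$ that is closed under complements and finite
unions. While studying when several algebras can together contain every subset
of $Y$, Grinblat was led to a finite question about equivalence relations. We
deal only with that question; see~\cite{g15} for the passage between the two
settings.

\subsection{The combinatorial problem}

Consider equivalence relations $A_1,\ldots,A_n$ on a finite set $X$. The
notation $a\eqv{i}b$ means that $a$ and $b$ are equivalent under $A_i$. An
\emph{$i$-pair} is a set $\{a,b\}$ with $a\ne b$ and $a\eqv{i}b$. The
\emph{kernel} $K_i$ is the union of all $i$-pairs, and a \emph{rainbow
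matching} is a choice of $n$ disjoint pairs, an $i$-pair for each $i$. Denote by
$\mathfrak v(n)$ the least integer for which
$\min_i|K_i|\ge\mathfrak v(n)$ forces a rainbow matching.

Taking $n$ copies of a relation with $n-1$ classes of size $3$ shows that
$\mathfrak v(n)\ge 3n-2$, and Grinblat asked whether equality holds for
$n\ge4$. He proved that $\mathfrak v(n)\le 10n/3+O(\sqrt n)$~\cite{g15}.
Nivasch and Omri~\cite{NO} then showed that kernels of size at least
$16n/5+5000$ suffice. Their theorem follows from the case $t=5$ of the next
statement, which requires only $|K_i|\ge 16n/5+30$.

\begin{theorem}\label{thm_main}
Let $t$ be a positive integer. If $|K_i|\ge 3n+n/t+6t$ for $i=1,\ldots,n$, then
$A_1,\ldots,A_n$ have a rainbow matching.
\end{theorem}

The choice $t=\lceil\sqrt{n/6}\,\rceil$ gives
$\mathfrak v(n)\le 3n+5\sqrt n+7$ for every $n$.

\subsection{Overview of the proof}

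By induction we can match all the relations but one. Next to such a matching we
keep a \emph{reserve}: a set of unmatched elements that contains spare pairs for
some of the relations, at a cost of at most $1+1/t$ elements per relation. We
choose the reserve so that it serves as many relations as possible.

A double count then finds a matched element $b$ that is equivalent to unmatched
elements under many relations not yet served. Two switches release $b$ from the
matching. Now $b$ and at most $t$ of these unmatched elements serve $t$ more
relations, which contradicts the choice of the reserve.

\subsection{Related work}

Stronger bounds than that of~\cite{NO} are known, and the contribution of this
note is the proof. Clemens, Ehrenm\"uller and Pokrovskiy~\cite{CEP} showed that
kernels of size $3n+12\sqrt n$ suffice. Munh\'a Correia and Sudakov~\cite{MS}
proved that $\mathfrak v(n)=3n-2$ for all sufficiently large $n$. The simplest
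earlier proof we know of is that of Munh\'a Correia, Pokrovskiy and
Sudakov~\cite{MPS}, which gives $3n+O(n^{3/4})$. They first prove that all but
$\sqrt n$ relations can be matched. They then set aside a random subset of $X$,
control every kernel inside and outside it by a Chernoff bound, and match the
leftover relations greedily in that subset.

Our argument is closest to that of~\cite{CEP}. The idea of releasing a popular
element by two switches, found by double counting, is theirs, and so is the
observation that a relation with a spare pair cannot be switched out. Counts
like the one in Lemma~\ref{lemma_anchors} appear in~\cite{NO,CEP,MPS}, and our
reserve can be viewed as a deterministic relative of the random set
in~\cite{MPS}. The new ingredient is the extremal choice of the reserve. It
replaces the sampling and completion steps of~\cite{MPS}. It also replaces the
induction of~\cite{CEP}, which carries a strengthened hypothesis about switching
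sequences of every length through a chain of smaller multigraphs. No result of
these papers is used below.

\section{Proof of Theorem~\ref{thm_main}}

Fix $t$, and let $A_1,\ldots,A_n$ be a counterexample with $n$ minimal. A
\emph{near-matching} $M$ consists of $n-1$ disjoint pairs: a $j$-pair $P_j$ for
every index $j$ except one, which $M$ is said to \emph{miss}. We write $V(M)$
for the set of its $2n-2$ elements. By the minimality of $n$, a near-matching
exists.

Suppose that $M$ misses $i$, that $P_j=\{a,b\}$, and that $a\eqv{i}z$ for some
$z\notin V(M)$. Replacing $P_j$ by the $i$-pair $\{a,z\}$ gives a near-matching
that misses $j$ and covers $z$ instead of $b$. We call this operation a
\emph{switch}.

A \emph{reserve} is a set $S\subseteq X$, together with a set of indices $I$,
such that
\begin{enumerate}
\item[(a)] $S$ contains an $i$-pair for each $i\in I$ (these pairs may overlap);
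\item[(b)] $|S|\le(1+1/t)|I|$;
\item[(c)] some near-matching is disjoint from $S$.
\end{enumerate}
For example, $S=I=\emptyset$ is a reserve. Fix a reserve $(S,I)$ with $|I|$
maximum, and put $m=n-|I|$. Since there is no rainbow matching, (a) implies the
following.

\begin{observation}\label{obs_miss}
A near-matching disjoint from $S$ cannot miss an index of $I$. Hence exactly
$m-1$ of its pairs have indices outside $I$.
\end{observation}

Let $M$ be a near-matching that is disjoint from $S$ and misses $i$. Call the
elements outside $S\cup V(M)$ \emph{free}. For each free $z\in K_i$, choose an
element $a\ne z$ with $a\eqv{i}z$, and call it the \emph{anchor} of $z$.

\begin{lemma}\label{lemma_anchors}
Every anchor lies in a pair $P_j$ of $M$ with $j\notin I$. More than $m/2$
pairs contain an anchor, and at least $6t+3$ pairs consist of two anchors.
\end{lemma}

\begin{proof}
No $i$-pair is disjoint from $V(M)$, as it would complete a rainbow matching.
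So all anchors lie in $V(M)$ and, by transitivity, different free elements have
different anchors. If the anchor of $z$ lies in $P_j$, then the corresponding
switch gives a near-matching that is disjoint from $S$ and misses $j$. Thus
$j\notin I$ by Observation~\ref{obs_miss}.

By (b) we have $|S|\le|I|+n/t$, so the number of anchors is at least
\begin{equation*}
|K_i|-(2n-2)-|S|\ \ge\ m+6t+2 .
\end{equation*}
They are distributed among $m-1$ pairs, which gives both bounds.
\end{proof}

From now on, fix one near-matching $M$ disjoint from $S$, and fix its anchors.
Let $F$ be its set of free elements, and let $R$ be the set of indices $i$ for
which $P_i$ contains an anchor. Then $R\cap I=\emptyset$ and $|R|>m/2$. For
each $i\in R$, write $P_i=\{a_i,b_i\}$, where $a_i$ is the anchor of
$z_i\in F$, and let $M_i$ be obtained by switching $P_i$ to $\{a_i,z_i\}$. The
near-matching $M_i$ is disjoint from $S$ and misses $i$, and its set of free
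elements is $(F\setminus\{z_i\})\cup\{b_i\}$.

Say that a pair $P_k$ of $M$, with $k\notin I\cup\{i\}$, is \emph{good} for
$i\in R$ if its two elements are $i$-equivalent, respectively, to two distinct
elements of $F\setminus\{z_i\}$.

\begin{lemma}\label{lemma_popular}
Some pair of $M$ is good for at least $3t$ indices of $R$.
\end{lemma}

\begin{proof}
Let $i\in R$. Choose anchors for $M_i$ and apply Lemma~\ref{lemma_anchors} to
it, obtaining $6t+3$ pairs that consist of two anchors. Apart from the new pair
$\{a_i,z_i\}$ and the pair containing the anchor of $b_i$, all of them are good
for $i$. Summing over $R$, we count more than $(m/2)\cdot 6t=3tm$ incidences
between indices and good pairs, and these involve at most $m-1$ pairs.
\end{proof}

Let $P_k=\{a,b\}$ be good for all indices in $J\subseteq R$, where $|J|=3t$.
For each $j\in J$, choose $x_j,y_j\in F$ such that
\begin{equation*}
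a\eqv{j}x_j,\qquad b\eqv{j}y_j,\qquad\text{and $x_j,y_j,z_j$ are distinct.}
\end{equation*}
Pick $i\in J$ such that $y_i$ is a most frequent value in the list
$(y_j)_{j\in J}$. Neither $x_i$ nor $z_i$ occurs in this list more often than
$y_i$, so together they fill at most two thirds of it. Hence there is a set
$J'\subseteq J$ of $t$ indices $j$ with $y_j\notin\{x_i,z_i\}$.

Now perform a second switch: in $M_i$, replace $P_k$ by the $i$-pair
$\{a,x_i\}$. The resulting near-matching does not cover $b$, and the only
elements outside $V(M)$ that it covers are $x_i$ and $z_i$. It is therefore
disjoint from
\begin{equation*}
S'=S\cup\{b\}\cup\{y_j : j\in J'\}.
\end{equation*}
The set $S'$ contains the $j$-pair $\{b,y_j\}$ for each $j\in J'$. Moreover,
since $J'\subseteq R$ is disjoint from $I$,
\begin{equation*}
|S'|\le|S|+t+1\le(1+1/t)\,|I\cup J'| .
\end{equation*}
So $(S',I\cup J')$ is a reserve, contrary to the maximality of $|I|$.
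Theorem~\ref{thm_main} follows. \hfill$\qed$

\begin{remark}
At the price of a second case, the term $6t$ can be lowered to $2t+1$. The same
counts then give $2t+2$ good pairs for each $i\in R$, and hence a set $J$ of
size $t+2$. If the elements $y_j$ are all distinct, then any choice of $i\in J$
leaves $t$ indices for $J'$. If instead $y_i=y_j$ for some $i\ne j$, then after
the second switch we can add the two elements $b,y_i$ to $S$ and the two indices
$i,j$ to $I$. In particular, kernels of size at least $16n/5+11$ suffice.
\end{remark}

\end{document}
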